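\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\scrA{{\mathscr A}}\def\scrM{{\mathscr M}}\def\scrP{{\mathscr P}}
\def\grM{{\mathfrak M}}\def\grS{{\mathfrak S}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Waring's problem]{On Waring's problem: a short proof of the bound of Br\"udern and Wooley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in Waring's problem, one has
\[
G(k)<k(\log k+3)+6,
\]
and we recover the bound $G(k)\le \lceil k(\log k+4.20032)\rceil$ of Br\"udern and Wooley for every $k$. Apart from textbook material, the only input is Wooley's mean value estimate of 1993 for smooth Weyl sums. No pointwise estimate for such sums is needed, and no numerical tables.
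\end{abstract}
\maketitle

\section{Introduction}
Write $G(k)$ for the smallest $s$ such that all large integers are sums of $s$ or fewer $k$-th powers of natural numbers. Vinogradov \cite{Vin1935} proved in the 1930s that $G(k)\ll k\log k$. More than fifty years later, Vaughan's iterative method \cite{Vau1989} and Wooley's efficient differencing \cite{Woo1992} led to the bound
\[
G(k)\le k(\log k+\log \log k+O(1)).
\]
The term $\log \log k$ survived until 2022, when Br\"udern and Wooley \cite[Theorem 1.1]{BW2023} obtained the following result.

\begin{theorem}\label{theorem1.1}
The inequality $G(k)\le \lceil k(\log k+4.20032)\rceil$ holds for every natural number $k$.
\end{theorem}

Our purpose is to give a simpler proof. It yields a bound that is sharper as soon as $k\ge 5$.

\begin{theorem}\label{theorem1.2}
Every natural number $k$ satisfies $G(k)<k(\log k+3)+6$.
\end{theorem}

Much more is now known for large $k$. Chow and Dietmann \cite{CD2026} have shown that $G(k)\ll k$, and Davidson \cite{Dav2026} that $G(k)<6.873k$, which contains Theorem \ref{theorem1.1} for $k\ge 15$. Further progress is reported in \cite{DW2026}. Theorem \ref{theorem1.2} does not compete with these bounds, and its interest lies in how little the proof requires.

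Like \cite{BW2023} and \cite{Dav2026}, we start from Wooley's mean value estimate, stated as Lemma \ref{lemma2.1} below. The argument of \cite{BW2023} needs in addition a decomposition of smooth Weyl sums, a minor arc estimate and three major arc estimates for them, and several rounds of pruning. For $k\le 19$ it falls back on earlier bounds, most of which rest on computation. The arguments of \cite{CD2026} and \cite{Dav2026} use Vinogradov's mean value theorem and the estimates for smooth Weyl sums in \cite{BWmaj, BWmin}. The first of them is presented for large $k$ only, and the second also involves exponent pairs and numerical certificates checked by machine. We use none of this. Everything else that we quote is in Chapters 2 and 4 of Vaughan's book \cite{Vau1997}, and all $k\ge 5$ are treated at once.

The proof turns on one observation. If multiplication by $p^k$ is injective on a measurable subset $D$ of $\dbT=\dbR/\dbZ$, then the $p^k$ translates of $D$ by multiples of $p^{-k}$ are disjoint. Hence, for measurable $\Phi\ge 0$,
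\begin{equation}\label{1.1}
\int_D\Phi(p^k\alpha)\d\alpha \le p^{-k}\int_\dbT \Phi(\alpha)\d\alpha .
\end{equation}
The factor $p^{-k}$ is just what is needed to pass, without loss, from a moment of Weyl sums of length $X/p$ to one of length $X$. Br\"udern and Wooley gain such a factor on major arcs \cite[Lemma 2.3]{BW2023}, developing an idea of Liu and Zhao \cite{LZ2021}, and must then bound smooth Weyl sums off these arcs. Chow and Dietmann work instead with the set where a Weyl sum is large. For one modulus $m$ at a time, they use a Gram matrix to bound the number of points of this set in a fibre of $\alpha\mapsto m^k\alpha$. There is then a loss at each step, which they offset by taking $m$ large, and this calls for deep estimates for incomplete sums.

The new step here is to compare the fibres belonging to \emph{different} moduli. We show that, once a few primes have been discarded at each point, multiplication by $p^k$ is injective on the set of large values. If it were not, one could walk within this set by steps $b/p^k$, with a new prime each time, and so reach more large values than the Hal\'asz--Montgomery method (see \cite{Mon1971}) allows. The denominators are small enough for the classical approximation by Gauss sums to suffice.

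The papers \cite{CD2026} and \cite{Dav2026} are thus the closest to ours in method. Our generating function is a variant of theirs, and its unrestricted cofactor, which makes the major arcs easy, appears in \cite[\S2]{Dav2026}. The repeated deletion of points with few neighbours is a standard device in graph theory (see \cite{SW1968}). The argument of Lemma \ref{lemma5.2} goes back to Vaughan \cite{Vau1989}, and is also used in \cite{Dav2026}. A two-modulus estimate of Wooley is mentioned in \cite{DW2026}. We have not seen his preprint \cite{Woo2026}, and cannot say how that estimate relates to our \S3.

In \S2 we record the results that we quote and define our exponential sums. The injectivity statement is proved in \S3, and in \S4 it is converted into a nearly optimal mean value estimate. Both theorems are deduced in \S5.

\section{Infrastructure}
Until the final two paragraphs of the paper, $k\ge 5$ is a fixed integer. The letter $p$ is reserved for primes, $\eps$ is an arbitrarily small positive number, and $e(z)=\exp(2\pi iz)$. Implicit constants depend at most on $k$ and $\eps$. Put
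\[
F(\alpha;X)=\sum_{1\le x\le X}e(\alpha x^k),\quad S(q,a)=\sum_{x=1}^qe(ax^k/q),\quad V(\beta;X)=\int_0^Xe(\beta \gamma^k)\d\gamma .
\]
When $(a,q)=1$ and $X\ge 1$, one has by \cite[Theorem 4.1]{Vau1997}
\begin{equation}\label{2.1}
F(a/q+\beta;X)=q^{-1}S(q,a)V(\beta;X)+O\bigl(q^{1/2+\eps}(1+X^k|\beta|)^{1/2}\bigr).
\end{equation}
If $p>k$ and $p\nmid a$, then $|S(p,a)|\le kp^{1/2}$, and $S(p^l,a)=p^{l-1}$ for $2\le l\le k$. By the multiplicative property of these sums (for all three facts see \cite[\S4.2]{Vau1997}), we therefore have
\begin{equation}\label{2.2}
|S(q,a)|\le q\prod_{p\mid q}kp^{-1/2}
\end{equation}
whenever $(a,q)=1$ and $q$ divides the $k$-th power of a product of distinct primes exceeding $k$.

Let $\scrA(X,Y)$ be the set of natural numbers up to $X$ having no prime factor larger than $Y$. The next lemma is the corollary to \cite[Theorem 2.1]{Woo1993} (see also \cite[Lemma 2.1]{Woo1995}).

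\begin{lemma}[Wooley]\label{lemma2.1}
Let $v$ be a positive even integer, and define $\Delta>0$ by
\[
\Delta \exp(\Delta/k)=k\exp(1-v/k).
\]
For each $\eps>0$ there is an $\eta>0$ such that
\[
\int_\dbT \Bigl| \sum_{x\in \scrA(X,X^\eta)}e(\alpha x^k)\Bigr|^v\d\alpha \ll_{k,v,\eps}X^{v-k+\Delta+\eps}.
\]
\end{lemma}

We now fix our parameters. Put
\[
\tau=\frac{3}{8k+7},
\]
let $v$ be the least even integer with $v\ge k(1+\log (1/\tau))$, and let $s$ be the least even integer with $s\ge v+k$. We have $\log (1/\tau)>2$, and
\[
k\log (1/\tau)\le k\log k+k\log (8/3)+7/8<k(\log k+1)+1.
\]
Consequently
\begin{equation}\label{2.3}
4k+1\le s<k(\log k+3)+4.
\end{equation}
For this $v$ one has $\Delta<k\exp(1-v/k)\le k\tau$. We fix the number $\eta$ that Lemma \ref{lemma2.1} provides for $\eps=k\tau-\Delta$, and put
\[
B=(8k+7)^2+\lceil 2/\eta\rceil \quad \text{and}\quad r=2^kkB.
\]
All these quantities depend only on $k$.

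Let $n$ be an integer that is large in terms of $k$, and write
\[
P=n^{1/k},\qquad R=P^{1/(r+2)},\qquad Z=R^{1+1/r}.
\]
Let $\scrP$ be the set of primes in $(R,Z]$. By Mertens' theorem,
\begin{equation}\label{2.4}
\sum_{p\in \scrP}1/p=\log (1+1/r)+o(1)\asymp 1.
\end{equation}
For $X>0$ we put $f_0(\alpha;X)=F(\alpha;X)$, and then define
\begin{equation}\label{2.5}
f_j(\alpha;X)=\sum_{p\in \scrP}f_{j-1}(p^k\alpha;X/p)\quad (1\le j\le r).
\end{equation}

\begin{lemma}\label{lemma2.2}
Suppose that $0\le j\le r$ and $0<X\le R^{j+2}$. Then
\[
f_j(\alpha;X)=\sum_{1\le x\le X}w_j(x)e(\alpha x^k),\quad \text{where}\quad 0\le w_j(x)\le (r+2)^r.
\]
If in addition $X\ge R^B$, then
\[
\int_\dbT |f_j(\alpha;X)|^v\d\alpha \ll X^{v-k+k\tau}.
\]
\end{lemma}

\begin{proof}
By \eqref{2.5}, the coefficient $w_j(x)$ counts the representations $x=p_1\cdots p_jy$ with $p_i\in \scrP$ and $y\ge 1$. As $x\le R^{r+2}$, at most $r+2$ primes of $\scrP$ divide $x$, and the first assertion follows. In any such representation $y\le R^2$ and $p_i\le R^2$. When $X\ge R^B$ we have $R^2\le X^\eta$, so only elements of $\scrA(X,X^\eta)$ occur. Since $v$ is even, the integral counts solutions of a Diophantine equation with bounded weights, and the second assertion follows from Lemma \ref{lemma2.1}.
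\end{proof}

\section{A decomposition of the set of large values}
Throughout this section we suppose that $R^B\le X\le P$, and consider a sum
\[
g(\alpha)=\sum_{1\le x\le X}c_xe(\alpha x^k)\quad \text{with}\quad |c_x|\le (r+2)^r.
\]
Its set of large values is
\[
E=\{ \alpha\in \dbT:|g(\alpha)|>X^{1-\tau}\}.
\]
Call two distinct points of $\dbT$ \emph{$p$-neighbours} if they differ by a multiple of $p^{-k}$. Put $E_0=E$, and let $E_{l+1}$ be the set of $\alpha\in E_l$ that have a $p$-neighbour in $E_l$ for at least $R^{3/4}$ primes $p\in \scrP$. These sets decrease with $l$. They are measurable, being obtained from $E$ by finitely many translations, unions and intersections.

\begin{lemma}\label{lemma3.1}
The set $E_r$ is empty.
\end{lemma}

\begin{proof}
Put $\kappa=3/(4k+3)$, and let $h$ be the largest integer with $Z^{3h/4}\le X^\kappa$. This inequality is equivalent to $Z^{kh}\le X^{1-\kappa}$. Since $X\le R^{r+2}$, it follows that $h\le r$, whence $Z^h\le R^{h+1}$. The maximality of $h$ now gives
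\[
X^\kappa<Z^{3(h+1)/4}\le R^{3h/4+3}.
\]

It suffices to show that $E_h$ is empty, so suppose that $\alpha\in E_h$. Starting from $\alpha_0=\alpha$, we may choose in turn distinct primes $p_1,\ldots ,p_h\in \scrP$ and points $\alpha_l\in E_{h-l}$ such that $\alpha_l$ is a $p_l$-neighbour of $\alpha_{l-1}$. At each step at least $R^{3/4}-h$ primes are available. Let $\scrM$ be the set of products $m=p_1\cdots p_h$ that arise. Its cardinality $N$ satisfies
\begin{equation}\label{3.1}
N\ge (R^{3/4}-h)^h/h!\gg X^\kappa R^{-3}.
\end{equation}
For each $m\in \scrM$ fix one corresponding walk. It ends at a point $\alpha+\gamma_m\in E$, where
\[
\gamma_m=\sum_{p\mid m}b_{m,p}\,p^{-k}\quad \text{with}\quad b_{m,p}\in \dbZ,\quad p^k\nmid b_{m,p}.
\]

Given $m,m'\in \scrM$, let $i$ be the number of primes that divide $m'$ but not $m$, and write $\gamma_m-\gamma_{m'}=a/q$ in lowest terms. Then $q$ divides the $k$-th power of the least common multiple of $m$ and $m'$, so that $q\le Z^{2kh}\le X^{2-2\kappa}$. Moreover, each of the $2i$ primes dividing just one of $m$ and $m'$ divides $q$. Hence \eqref{2.1} and \eqref{2.2} show that
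\[
F(\gamma_m-\gamma_{m'};X)\ll XR^{-i}+X^{1-\kappa+\eps}.
\]
For given $m$ and $i$ there are at most $\binom{h}{i}Z^i$ choices for $m'$, and $(Z/R)^i\le R$. Therefore
\begin{equation}\label{3.2}
\sum_{m,m'\in \scrM}|F(\gamma_m-\gamma_{m'};X)|\ll NXR+N^2X^{1-\kappa+\eps}.
\end{equation}

On the other hand, for suitable complex numbers $\xi_m$ of modulus $1$, we have
\[
NX^{1-\tau}<\sum_{m\in \scrM}|g(\alpha+\gamma_m)|=\sum_{1\le x\le X}c_xe(\alpha x^k)\sum_{m\in \scrM}\xi_me(\gamma_mx^k).
\]
By Cauchy's inequality,
\[
N^2X^{2-2\tau}\ll X\sum_{1\le x\le X}\Bigl| \sum_{m\in \scrM}\xi_me(\gamma_mx^k)\Bigr|^2\le X\sum_{m,m'\in \scrM}|F(\gamma_m-\gamma_{m'};X)|.
\]
Inserting \eqref{3.2} and then \eqref{3.1}, we obtain
\[
X^{-2\tau}\ll R/N+X^{\eps-\kappa}\ll R^4X^{-\kappa}.
\]
But
\[
\kappa-2\tau=\frac{6}{(8k+6)(8k+7)}>\frac{6}{B},
\]
so that $X^{\kappa-2\tau}\ge R^6$. Since $R$ is large, this is a contradiction.
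\end{proof}

The sets $E_l$ tell us which primes to discard at each point.

\begin{lemma}\label{lemma3.2}
There are measurable sets $D_p\subseteq E$ $(p\in \scrP)$ such that
\begin{enumerate}
\item[(a)] multiplication by $p^k$ is injective on $D_p$;
\item[(b)] for each $\alpha\in E$, fewer than $R^{3/4}$ primes $p\in \scrP$ satisfy $\alpha\notin D_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma3.1}, for each $\alpha\in E$ there is a largest index $l(\alpha)$ with $\alpha\in E_{l(\alpha)}$. Let $D_p$ be the set of $\alpha\in E$ having no $p$-neighbour in $E_{l(\alpha)}$. Then (b) holds because $\alpha\notin E_{l(\alpha)+1}$. If (a) failed, then $D_p$ would contain $p$-neighbours $\alpha$ and $\alpha'$, say with $l(\alpha)\le l(\alpha')$. But then $\alpha'\in E_{l(\alpha)}$, contrary to $\alpha\in D_p$.
\end{proof}

\section{The mean value estimate}
We now remove the prime factors in \eqref{2.5} one at a time. Each of the at most $r$ steps costs only a constant factor, so no power of $R$ is lost beyond the one present in the base case.

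\begin{theorem}\label{theorem4.1}
Suppose that $0\le j\le r$ and $0<X\le R^{j+2}$. Then
\[
\int_\dbT |f_j(\alpha;X)|^s\d\alpha \ll R^{kB}X^{s-k}.
\]
\end{theorem}

\begin{proof}
When $X\le R^B$ the bound $f_j(\alpha;X)\ll X$ suffices, and this covers the case $j=0$. We proceed by induction on $j$, and may suppose that $j\ge 1$ and $X>R^B$. By Lemma \ref{lemma2.2}, the results of \S3 apply to $g(\alpha)=f_j(\alpha;X)$. The same lemma shows, since $s-v\ge k$, that
\begin{equation}\label{4.1}
\int_{\dbT\setminus E}|g(\alpha)|^s\d\alpha \le X^{(s-v)(1-\tau)}\int_\dbT |g(\alpha)|^v\d\alpha \ll X^{s-k}.
\end{equation}

Put $g_p(\alpha)=f_{j-1}(p^k\alpha;X/p)$. For $\alpha\in E$ we have $|g(\alpha)|\le \Sigma_1(\alpha)+\Sigma_2(\alpha)$, where
\[
\Sigma_1(\alpha)=\sum_{\substack{p\in \scrP\\ \alpha\in D_p}}|g_p(\alpha)|\quad \text{and}\quad \Sigma_2(\alpha)=\sum_{\substack{p\in \scrP\\ \alpha\notin D_p}}|g_p(\alpha)|.
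\]
Write $K=R^{kB}X^{s-k}$. As $X/p\le R^{j+1}$, the inductive hypothesis gives the first of the bounds
\[
\int_\dbT |g_p(\alpha)|^s\d\alpha \ll p^{k-s}K\quad \text{and}\quad \int_{D_p}|g_p(\alpha)|^s\d\alpha \ll p^{-s}K,
\]
and the second follows by Lemma \ref{lemma3.2}(a) and \eqref{1.1}. From the second bound, Minkowski's inequality and \eqref{2.4}, we obtain
\begin{equation}\label{4.2}
\int_E\Sigma_1(\alpha)^s\d\alpha \ll K\Bigl( \sum_{p\in \scrP}1/p\Bigr)^s\ll K.
\end{equation}
By Lemma \ref{lemma3.2}(b), the sum $\Sigma_2(\alpha)$ has fewer than $R^{3/4}$ terms. H\"older's inequality and the first bound therefore give
\begin{equation}\label{4.3}
\int_E\Sigma_2(\alpha)^s\d\alpha \ll R^{3(s-1)/4}K\sum_{p>R}p^{k-s}\ll R^{k-(s-1)/4}K\le K,
\end{equation}
because $s\ge 4k+1$. The estimates \eqref{4.1}, \eqref{4.2} and \eqref{4.3} complete the induction.
\end{proof}

From now on we write $f(\alpha)=f_r(\alpha;P)$ and $F(\alpha)=F(\alpha;P)$. Our choice of $r$ ensures that $kB/(r+2)<2^{-k}$, and so
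\begin{equation}\label{4.4}
\int_\dbT |f(\alpha)|^s\d\alpha \ll P^{s-k+2^{-k}}.
\end{equation}

\section{The proofs of Theorems \ref{theorem1.1} and \ref{theorem1.2}}
Put $u=s+2$. By orthogonality, the integral
\[
\rho(n)=\int_\dbT F(\alpha)^2f(\alpha)^se(-n\alpha)\d\alpha
\]
counts representations of $n$ as a sum of $u$ positive $k$-th powers, with non-negative weights. We shall show that it is positive.

Let $\grM(Q)$ be the set of $\alpha\in \dbT$ for which there are coprime integers $a$ and $q$ with $1\le q\le Q$ and $|q\alpha-a|\le QP^{-k}$. Write $\grM=\grM(P/(2k))$, and note that $\grM(1/2)$ is empty. The facts that we need about $F$ are classical.

\begin{lemma}\label{lemma5.1}
For $\alpha\notin \grM$ one has $F(\alpha)\ll P^{1-2^{-k}}$. When $1/2\le Q\le P/(2k)$, one has
\begin{equation}\label{5.1}
\int_{\grM\setminus \grM(Q)}|F(\alpha)|^u\d\alpha \ll P^{u-k}Q^{-1}.
\end{equation}
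Finally, there is a real number $C(n)\gg 1$ such that
\begin{equation}\label{5.2}
\int_\grM F(\alpha)^ue(-n\alpha)\d\alpha =(C(n)+o(1))P^{u-k}.
\end{equation}
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $a$ and $q$ with $1\le q\le 2kP^{k-1}$ and $|q\alpha-a|\le P^{1-k}/(2k)$. If $\alpha\notin \grM$ then $q>P/(2k)$, and Weyl's inequality \cite[Lemma 2.4]{Vau1997} gives $F(\alpha)\ll P^{1-2^{1-k}+\eps}$. This proves the first assertion.

Next let $\alpha=a/q+\beta\in \grM$, and put $H=q(1+P^k|\beta|)$, so that $H\le P$. One has $S(q,a)\ll q^{1-1/k}$ by \cite[Theorem 4.2]{Vau1997}, and $V(\beta;P)\ll P(1+P^k|\beta|)^{-1/k}$ by partial integration. Hence \eqref{2.1} yields $F(\alpha)\ll PH^{-1/k}$. If $\alpha\notin \grM(Q)$ then $H>Q$, and as $u>4k$ we obtain $|F(\alpha)|^u\ll P^uQ^{-1}H^{-3}$. The integral of $H^{-3}$ over $\grM$ is $O(P^{-k}\sum_qq^{-2})$, and \eqref{5.1} follows.

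The formula \eqref{5.2} is \cite[Theorem 4.4]{Vau1997}, with $C(n)=\Gamma(1+1/k)^u\grS(n)/\Gamma(u/k)$. Here $\grS(n)$ is the singular series, and $\grS(n)\gg 1$ for $u\ge 4k$ by \cite[Theorem 4.6]{Vau1997}.
\end{proof}

The two factors $F(\alpha)$ in $\rho(n)$ absorb the small excess in \eqref{4.4}.

\begin{lemma}\label{lemma5.2}
When $1/2\le Q\le P/(2k)$, one has
\[
\int_{\dbT\setminus \grM(Q)}|F(\alpha)^2f(\alpha)^s|\d\alpha \ll P^{u-k}\bigl( P^{-2^{-k}}+Q^{-2/u}\bigr) .
\]
\end{lemma}

\begin{proof}
Denote the integral by $J(Q)$, and put $I=\int_\dbT |f(\alpha)|^u\d\alpha$. Outside $\grM$ we use \eqref{4.4} and the first assertion of Lemma \ref{lemma5.1}. On $\grM\setminus \grM(Q)$ we use H\"older's inequality and \eqref{5.1}. This gives
\begin{equation}\label{5.3}
J(Q)\ll P^{u-k-2^{-k}}+(P^{u-k}/Q)^{2/u}I^{1-2/u}.
\end{equation}
Since $s$ is even, both $I$ and $J(1/2)$ are weighted counts of the solutions of
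\[
x_1^k+\cdots +x_{u/2}^k=y_1^k+\cdots +y_{u/2}^k\quad (1\le x_i,y_i\le P).
\]
The bound $w_r(x_1)w_r(y_1)\ll 1$ shows that $I\ll J(1/2)$. Taking $Q=1/2$ in \eqref{5.3}, we deduce that $I\ll P^{u-k}$. The lemma follows on inserting this bound in \eqref{5.3}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
Take $Q=R^{1/4}$, and let $\alpha=a/q+\beta\in \grM(Q)$. By \eqref{2.5}, the sum $f(\alpha)$ is the sum of $F(m^k\alpha;P/m)$ over all $(p_1,\ldots ,p_r)\in \scrP^r$, where $m=p_1\cdots p_r$. Each such $m$ is coprime to $q$, because $q<R$. Thus $S(q,am^k)=S(q,a)$, while $V(m^k\beta;P/m)=m^{-1}V(\beta;P)$. Two applications of \eqref{2.1} now give
\[
F(m^k\alpha;P/m)=m^{-1}F(\alpha)+O(Q).
\]
There are at most $Z^r=P/R$ tuples, and so
\[
f(\alpha)=\lambda F(\alpha)+O(PQ/R),\quad \text{where}\quad \lambda=\Bigl( \sum_{p\in \scrP}1/p\Bigr)^r\asymp 1.
\]
The measure of $\grM(Q)$ is $O(Q^2P^{-k})$. Hence
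\[
\int_{\grM(Q)}F(\alpha)^2f(\alpha)^se(-n\alpha)\d\alpha =\lambda^s\int_{\grM(Q)}F(\alpha)^ue(-n\alpha)\d\alpha +O(P^{u-k}Q^3/R).
\]
Here $Q^3/R=R^{-1/4}$. By \eqref{5.1}, \eqref{5.2} and Lemma \ref{lemma5.2}, we conclude that
\[
\rho(n)=(\lambda^sC(n)+o(1))P^{u-k}\gg P^{u-k}.
\]
Thus $G(k)\le s+2$, and \eqref{2.3} gives the theorem for $k\ge 5$.

For $k\le 4$ we have $G(1)=1$ and Hua's bound $G(k)\le 2^k+1$ (see the corollary to \cite[Theorem 2.6]{Vau1997}). In these cases, therefore, $G(k)\le 4k+1<3k+6$, which completes the proof.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
When $k\ge 5$ we have $6\le 1.2k$, so Theorem \ref{theorem1.2} gives $G(k)<k(\log k+4.2)$. When $k\le 4$, we have just seen that $G(k)\le 4k+1$, and this does not exceed $\lceil k(\log k+4.20032)\rceil$.
\end{proof}

\end{document}
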